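\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\TG}{\mathsf{TG}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\pTS}{\mathsf{pTS}}
\newcommand{\eTS}{\mathsf{e}{:}\mathsf{TS}}
\newcommand{\epTS}{\mathsf{e}{:}\mathsf{pTS}}
\newcommand{\hTG}{\mathsf{h}{:}\mathsf{TG}}
\DeclareMathOperator{\cl}{cl}

\title[Categorically closed nilpotent and solvable groups]{Categorically closed nilpotent and solvable groups: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Banakh proved that a nilpotent topological group is closed in every Hausdorff topological semigroup containing it if and only if it is complete and has compact exponent. His proof depends on a quantitative form of the Prodanov--Stoyanov Theorem. We give a direct proof, based on a counting argument and an explicit topology on the semigroup $G\times\w$. We also prove, without descriptive set theory, his theorem on the compactness of balanced MAP-solvable $h$-complete groups.
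\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper gives elementary proofs of the characterizations of categorically closed nilpotent and solvable groups found by Banakh \cite{B1}. {\em All spaces are Hausdorff}, except for the auxiliary semigroup $X^0$ of Section~\ref{s:complete} and products involving it. We write $\IN=\{1,2,\dots\}$ and $\w=\IN\cup\{0\}$, and denote the unit of a group by $e$.

Let $\TG$ and $\TS$ be the classes of topological groups and topological semigroups. The class $\pTS$ of {\em powertopological semigroups} consists of the semigroups whose multiplication is separately continuous and whose power maps $x\mapsto x^n$, $n\in\IN$, are continuous. Thus $\TG\subset\TS\subset\pTS$. If $\C$ is one of these classes, then a topological group $X$ is
\begin{itemize}
\item {\em $\mathsf e{:}\C$-closed} if it is closed in each $Y\in\C$ that contains it as a subsemigroup and a subspace;
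\item {\em $\mathsf h{:}\C$-closed} if each continuous homomorphism from $X$ to a member of $\C$ has closed image.
\end{itemize}
The $\hTG$-closed groups are also known as {\em $h$-complete} groups \cite{DU}.

{\em Completeness} of a group refers to its two-sided uniformity, and {\em Weil-completeness} to its left (equivalently, right) uniformity. Put $nX=\{x^n:x\in X\}$. If some $nX$, $n\in\IN$, has compact closure (is precompact), then $X$ is said to have {\em compact} ({\em precompact}) {\em exponent}. Ideals of semigroups are two-sided and non-empty.

The paper \cite{B1} is partly a survey and has several principal results. We prove the first three of its new characterizations of non-commutative groups, namely Theorems 1.8, 1.11 and 1.14 there. The first is a general criterion.

\begin{theorem}[Banakh]\label{t:ideal} For a topological group $X$ the following conditions are equivalent:
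\begin{enumerate}
\item $X$ is $\eTS$-closed;
\item $X$ is Weil-complete, and there is no continuous homomorphism $f:X\to Y\in\TS$ for which $\overline{f(X)}\setminus f(X)$ is an ideal of $\overline{f(X)}$.
\end{enumerate}
\end{theorem}

The second is an inner characterization in the nilpotent case. We regard it as the main theorem.

\begin{theorem}[Banakh]\label{t:nil} If $X$ is a nilpotent topological group, then the following conditions are equivalent:
\begin{enumerate}
\item $X$ is a complete group of compact exponent;
\item $X$ is $\eTS$-closed;
\item $X$ is $\epTS$-closed.
\end{enumerate}
\end{theorem}

The hard implication is $(2)\Ra(1)$. In \cite{B1} it is deduced from the main theorem of the separate paper \cite{B2}: a complete Abelian group without compact exponent has a weaker Hausdorff group topology whose completion is not periodic modulo the group. That theorem contains the Prodanov--Stoyanov Theorem on minimal Abelian groups. Its long proof uses F\o lner's Theorem, invariant means and localization at primes.

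Our proof uses none of these tools and constructs no weaker group topology. If the center of a group $G$ does not have precompact exponent, we choose a central sequence $(x_i)$ by counting, and topologize the semigroup $G\times\w$ so that $(x_i,0)\to(e,1)$.

The closest earlier construction is due to Ravsky \cite[Lemma 3]{R}. For Abelian $G$ he makes $G\times\IZ$ a paratopological group by means of a sequence, assuming that a {\em single} neighborhood witnesses the non-precompactness of all the sets $nG$. His neighborhoods contain products of arbitrarily many terms of the sequence. Our observation is that in the semigroup $G\times\w$ a neighborhood of $(g,n)$ needs only products of at most $n$ terms. Separating two points then involves finitely many exponents, so the witnessing neighborhood may depend on the exponent, and no additional hypothesis is needed. Related constructions are the right-topological group in \cite[Lemma 4.9]{B1} and, for discrete semigroups, the semigroup of filters in \cite{BB}.

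The third result concerns solvable groups. A topological group is {\em balanced} if its unit has a base of conjugation-invariant neighborhoods, and {\em MAP} if it has an injective continuous homomorphism to a compact group. A group $X$ is {\em solvable} if there is a chain $\{e\}=X_0\subset\dots\subset X_m=X$ of closed normal subgroups of $X$ with Abelian factors $X_{i+1}/X_i$. It is {\em MAP-solvable} if the factors can also be taken MAP.

\begin{theorem}[Banakh]\label{t:solv} If $X$ is a solvable topological group, then the following conditions are equivalent:
\begin{enumerate}
\item $X$ is compact;
\item $X$ is $\hTG$-closed, balanced and locally compact;
\item $X$ is $\hTG$-closed, balanced and MAP-solvable.
\end{enumerate}
\end{theorem}

The proof in \cite{B1} shows that certain quotients of $X$ are MAP, embeds them into products of metrizable groups, and applies the Open Mapping Principle for $K$-analytic groups. In Section~\ref{s:solv} we keep its induction and its use of the Bohr topology, but replace these three steps by Baire's Theorem and two applications of one lemma.

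Theorem~\ref{t:ideal} is proved in Section~\ref{s:complete} and Theorem~\ref{t:nil} in Section~\ref{s:main}. Sections~\ref{s:complete} and \ref{s:exp} are mostly shortened versions of arguments from \cite{B1}. They are included so that no result of \cite{B1} or \cite{B2} has to be quoted. Besides Baire's Theorem for compact spaces, we use only the following textbook facts; see \cite{AT}, and \cite[8.45]{S} for (F2).
\begin{itemize}
\item[(F1)] Each topological group is a dense subgroup of a complete group, its Raikov completion. Closed subgroups of complete groups are complete. A subset of a complete group is precompact if and only if its closure is compact.
\item[(F2)] The completion of a topological group in its left uniformity is a topological semigroup containing the group as a dense subsemigroup.
\item[(F3)] A topological group is compact if it has a compact normal subgroup with compact quotient.
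\item[(F4)] Compact groups are balanced, and locally compact Abelian groups are MAP.
\end{itemize}
A symmetric set $A$ in a topological group is precompact exactly when for each neighborhood $U$ of $e$ there is a finite set $F$ with $A\subset FU$. In that case $F$ can be chosen in $A$. If $A$ is not precompact, then there is a symmetric neighborhood $U$ such that finitely many left translates of $U^2$ never cover $A$. Hence $A$ contains a sequence $(a_t)_{t\in\IN}$ for which the sets $a_tU$ are pairwise disjoint.

\section{Completeness versus closedness in semigroups}\label{s:complete}

Suppose that a topological group $X$ is a subsemigroup and a subspace of $Y\in\pTS$. For $y\in\bar X$ let $\F_y$ be the filter on $X$ formed by the traces of the neighborhoods of $y$. Since $Y$ is Hausdorff, $\F_y$ can converge in $X$ only if $y\in X$. The next lemma is the common core of the two parts of \cite[Theorem 2.2]{B1}.

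\begin{lemma}\label{l:cauchy} If $a,b\in\bar X$ and $ab\in X$, then $\F_b$ is Cauchy in the left uniformity of $X$, and $\F_a$ is Cauchy in the right uniformity.
\end{lemma}

\begin{proof} Let $U$ be an open neighborhood of $e$ in $X$, and take an open set $W\subset Y$ with $W\cap X=abU$. The neighborhood $\{y\in Y:yb\in W\}$ of $a$ contains a point $x\in X$. Then $\{y\in Y:xy\in W\}$ is a neighborhood of $b$ with trace $x^{-1}abU$. So $\F_b$ contains a left translate of every $U$. The argument for $\F_a$ is symmetric.
\end{proof}

\begin{proposition}\label{p:easy} Complete groups of compact exponent are $\epTS$-closed.
\end{proposition}

\begin{proof} Let $X\subset Y\in\pTS$, where $X$ is complete and $nX$ lies in a compact set $K\subset X$. As $(2n)X\subset nX$, we may assume that $n\ge2$. If $y\in\bar X$, then $y^{n-1}\in\bar X$ and $y^n\in K\subset X$ by the continuity of the power maps. Lemma~\ref{l:cauchy}, applied to the pairs $(y^{n-1},y)$ and $(y,y^{n-1})$, shows that $\F_y$ is Cauchy on both sides. Hence it converges in $X$, and $y\in X$.
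\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ideal}] $(2)\Ra(1)$. Let $X\subset Y\in\TS$. By Lemma~\ref{l:cauchy} and Weil-completeness, a product of two points of $\bar X$ belongs to $X$ only if both factors do. So $\bar X\setminus X$ is either empty or an ideal of $\bar X$, and (2) excludes the latter.
\smallskip

$(1)\Ra(2)$. Weil-completeness follows from (F2). Suppose that $f:X\to Y\in\TS$ is a continuous homomorphism and $I=\overline{f(X)}\setminus f(X)$ is an ideal of $\overline{f(X)}$. Adjoin a zero to $X$, and let the open sets of $X^0=X\cup\{0\}$ be $X^0$ and the open subsets of $X$. The multiplication of $X^0$ is continuous, and hence so is that of the subsemigroup
$$T=\{(x,f(x)):x\in X\}\cup(\{0\}\times I)$$
of $X^0\times Y$. Points of $T$ with different second coordinates are separated by open sets of $Y$. Distinct points with the same second coordinate both lie on the graph of $f$, and are separated by open sets of $X$. So $T$ is Hausdorff. The map $x\mapsto(x,f(x))$ embeds $X$ as a proper subsemigroup of $T$. Its image is dense, since $I\subset\overline{f(X)}$ and $X^0$ is the only neighborhood of $0$. This contradicts (1).
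\end{proof}

\section{Central extensions and precompact exponent}\label{s:exp}

The following fact, which is one direction of \cite[Proposition 3.4]{B1}, will carry the induction along a central series.

\begin{lemma}\label{l:ext} Let $Z$ be the center of a topological group $X$. If $Z$ and $X/Z$ have precompact exponent, then so does $X$.
\end{lemma}

\begin{proof} Let $nZ$ and $m(X/Z)$ be precompact, and put $B=mX$. For each neighborhood $W$ of $e$ there is a finite set $F_W\subset B$ with $B\subset F_WWZ$.

For each neighborhood $V$ of $e$ there is a neighborhood $V'\subset V$ of $e$ with $b^{-1}V'b\subset V$ for all $b\in B$. Indeed, take a symmetric $W$ with $W^3\subset V$ and put $V'=V\cap\bigcap_{f\in F_W}fWf^{-1}$. If $b=fwz\in F_WWZ$, then $b^{-1}V'b\subset w^{-1}Ww\subset V$.

Given a neighborhood $U$ of $e$, choose $V$ with $V^{n+1}\subset U$ and a finite set $E\subset Z$ with $nZ\subset EV$. Applying the preceding paragraph $n-1$ times, we get a neighborhood $W$ such that $b^{-i}Wb^i\subset V$ for all $b\in B$ and $0\le i<n$. For $x\in X$ write $x^m=bwz$ with $b\in F_W$, $w\in W$, $z\in Z$. Then
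$$x^{mn}=b^n\,(b^{-(n-1)}wb^{n-1})\cdots(b^{-1}wb)\,w\,z^n\in b^nV^nEV\subset b^nEU.$$
Thus finitely many left translates of $U$ cover the symmetric set $(mn)X$.
\end{proof}

\section{On $\eTS$-closed nilpotent groups}\label{s:main}

For $k\in\IN$ let $\Lambda_k$ be the group of finitely supported integer sequences $\alpha=(\alpha_i)_{i\in\IN}$ such that $\alpha_i=0$ for $i<k$. Let $\Lambda_k^+$ be the set of its non-negative members. We put $|\alpha|=\sum_i|\alpha_i|$ and, given a sequence $(x_i)_{i\in\IN}$ of central elements of a group, $x^\alpha=\prod_ix_i^{\alpha_i}$.

\begin{lemma}\label{l:seq} Suppose that the center $Z$ of a topological group $G$ does not have precompact exponent. Then there are a sequence $(x_i)_{i\in\IN}$ in $Z$ and neighborhoods $V_l$, $l\in\IN$, of $e$ in $G$ such that
$$x^\gamma\notin V_l\quad\text{whenever }\gamma\in\Lambda_l\text{ and }0<|\gamma|\le l.$$
\end{lemma}

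\begin{proof} For each $c\in\IN$ the set $cZ$ is not precompact. So there are a symmetric neighborhood $U_c$ of $e$ in $G$ and points $a_{c,1},a_{c,2},\ldots\in Z$ such that the sets $a_{c,t}^{\,c}U_c$, $t\in\IN$, are pairwise disjoint.

Suppose that $x_1,\dots,x_{i-1}$ have been chosen. Let $F_i\ni e$ be the finite set of products of at most $i$ factors taken from $x_1^{\pm1},\dots,x_{i-1}^{\pm1}$. We shall find $x_i\in Z$ with
\begin{equation}\label{eq:avoid}
x_i^c\notin F_iU_c\quad\text{for }c=1,\dots,i.
\end{equation}
Fix an integer $N>i\,|F_i|$ and consider the candidates
$$z_t=a_{1,t_1}\cdots a_{i,t_i},\qquad t\in\{1,\dots,N\}^i.$$
Fix $c\le i$, $b\in F_i$ and all coordinates of $t$ except $t_c$. Then $z_t^c=a_{c,t_c}^{\,c}d$, where $d\in Z$ does not depend on $t_c$. The inclusion $z_t^c\in bU_c$ means that $bd^{-1}\in a_{c,t_c}^{\,c}U_c$, which holds for at most one value of $t_c$. Hence $z_t$ violates \eqref{eq:avoid} for at most $i\,|F_i|\,N^{i-1}<N^i$ tuples $t$, and any other tuple provides $x_i$.

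Put $V_l=U_1\cap\dots\cap U_l$. Let $\gamma\in\Lambda_l$ with $0<|\gamma|\le l$, and let $c=\gamma_i$ be its last non-zero term. Since $V_l$ is symmetric, we may assume that $c>0$. We have $c\le l\le i$ and $x_i^c\in F_ix^\gamma$. So \eqref{eq:avoid} gives $x^\gamma\notin U_c\supset V_l$.
\end{proof}

\begin{proposition}\label{p:key} If the center of a topological group $G$ does not have precompact exponent, then $G$ embeds as a dense subsemigroup into some $S\in\TS$ in which $S\setminus G$ is an ideal.
\end{proposition}

\begin{proof} Take $(x_i)$ and $(V_l)$ from Lemma~\ref{l:seq}. Let $S=G\times\w$, with the operation $(g,n)(h,m)=(gh,n+m)$. For an open set $O\subset G$ and numbers $n\in\w$, $k\in\IN$ put
$$[O,n,k]=\{(gx^\alpha,\,n-|\alpha|):g\in O,\ \alpha\in\Lambda_k^+,\ |\alpha|\le n\}.$$
The sets $[O,n,k]$ with $O\ni g$ and $k\in\IN$ contain $(g,n)$ and form a filter base. We take them as the basic neighborhoods of $(g,n)$. Together with any of its points $(gx^\alpha,n-|\alpha|)$, the set $[O,n,k]$ contains the basic neighborhood $[Ox^\alpha,n-|\alpha|,k]$ of that point. So we obtain a topology in which all these sets are open. Since the elements $x_i$ are central,
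$$[O,n,k]\cdot[O',m,k]\subset[OO',n+m,k],$$
and therefore the multiplication of $S$ is continuous.

As $[O,0,k]=O\times\{0\}$, we can identify $G$ with the subspace $G\times\{0\}$. Each basic neighborhood meets this subspace (take $|\alpha|=n$), and its complement $G\times\IN$ is an ideal.

It remains to separate distinct points $(g,n)$ and $(h,m)$. Put $l=2(n+m)+1$. Choose a symmetric open neighborhood $V$ of $e$ such that $V^4\subset V_l$ and, if $g\ne h$, also $gV\cap hV=\emptyset$. Suppose that $[gV,n,k]$ meets $[hV,m,k]$ for every $k$. Then for each $k$ there are $v,v'\in V$ and $\alpha,\alpha'\in\Lambda_k^+$ such that
$$gvx^{\alpha}=hv'x^{\alpha'}\quad\text{and}\quad n-|\alpha|=m-|\alpha'|\ge0.$$
Here $\alpha\ne\alpha'$, since otherwise $n=m$ and $gv=hv'$, which forces $g=h$. So $\gamma^{(k)}=\alpha-\alpha'$ satisfies
$$\gamma^{(k)}\in\Lambda_k,\qquad 0<|\gamma^{(k)}|\le n+m,\qquad g^{-1}h\in x^{\gamma^{(k)}}V^2.$$
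Take $k>l$ beyond the support of $\gamma^{(l)}$, and put $\gamma=\gamma^{(l)}-\gamma^{(k)}$. Then $\gamma\in\Lambda_l$ and $0<|\gamma|\le l$. The sets $x^{\gamma^{(l)}}V^2$ and $x^{\gamma^{(k)}}V^2$ share the point $g^{-1}h$, so $x^\gamma\in V^4\subset V_l$. This contradicts Lemma~\ref{l:seq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nil}] Proposition~\ref{p:easy} gives $(1)\Ra(3)$, and $(3)\Ra(2)$ holds because $\TS\subset\pTS$.
\smallskip

$(2)\Ra(1)$. The group $X$ is closed in its Raikov completion, so it is complete. Put $G_0=X$, and let $G_{j+1}$ be the quotient of $G_j$ by its center. The center of each $G_j$ has precompact exponent. Indeed, otherwise the composition of the quotient map $X\to G_j$ with the embedding of Proposition~\ref{p:key} would contradict Theorem~\ref{t:ideal}.

Since $X$ is nilpotent, some $G_r$ is trivial. By Lemma~\ref{l:ext}, the groups $G_{r-1},\dots,G_0=X$ successively have precompact exponent. Being complete, $X$ has compact exponent.
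\end{proof}

\section{On $\hTG$-closed solvable groups}\label{s:solv}

In the next two lemmas $X$ is a balanced $\hTG$-closed group and $H$ is a closed normal subgroup of $X$. The word {\em invariant} refers to conjugation by elements of $X$. Call a Hausdorff group topology on $H$ {\em admissible} if it is invariant and is contained in the original topology of $H$. The first lemma uses a standard way of extending a topology from a subgroup; compare \cite[Lemma 11]{R} and \cite[Proposition 8.3]{B1}.

\begin{lemma}\label{l:adm} The group $H$ is complete in every admissible topology $\tau$.
\end{lemma}

\begin{proof} Let $U$ range over the symmetric invariant neighborhoods of $e$ in $X$, and $V$ over the $\tau$-neighborhoods of $e$ in $H$. We have $(UV)(UV)^{-1}=U^2VV^{-1}$ and $x(UV)x^{-1}=U(xVx^{-1})$ for $x\in X$. So the sets $UV$ form a base at $e$ of a weaker group topology $\tau^*$ on $X$.

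Since $UV\cap H=(U\cap H)V$, and $U\cap H\subset V$ for small $U$, the topology $\tau^*$ induces $\tau$ on $H$. The $\tau^*$-closure of $H$ is $\bigcap_{U,V}UVH=\bigcap_UUH=H$. Consequently $\{e\}$ is $\tau^*$-closed and $\tau^*$ is Hausdorff. As $X$ is $\hTG$-closed, $(X,\tau^*)$ coincides with its Raikov completion. Hence its closed subgroup $(H,\tau)$ is complete.
\end{proof}

The second lemma uses the successive approximations from the proof of Banach's Open Mapping Theorem. That theorem was applied to $\hTG$-closed groups by Dikranjan and Uspenskij \cite[Theorem 3.2]{DU}.

\begin{lemma}\label{l:compact} If $H$ is Abelian, MAP and has a dense $\sigma$-compact subgroup, then $H$ is compact.
\end{lemma}

\begin{proof} Let $\beta$ be the Bohr topology of $H$, that is, the weakest topology in which all continuous homomorphisms from $H$ to compact groups are still continuous. It is precompact, Hausdorff, and preserved by all topological automorphisms of $H$. So it is admissible, and $(H,\beta)$ is compact by Lemma~\ref{l:adm}. It suffices to show that every neighborhood $U$ of $e$ in $H$ is a $\beta$-neighborhood. We write $\cl$ for the closure in $\beta$.

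Choose symmetric invariant neighborhoods $U_n$, $n\in\w$, of $e$ in $H$ with $U_0^2\subset U$ and $U_{n+1}^2\subset U_n$. Countably many translates of $U_{n+2}$ cover the dense $\sigma$-compact subgroup, so countably many translates of $U_{n+1}$ cover $H$. By Baire's Theorem, $\cl U_{n+1}$ has non-empty $\beta$-interior. Hence $\cl U_n\supset(\cl U_{n+1})(\cl U_{n+1})^{-1}$ is a $\beta$-neighborhood of $e$ for every $n$. We finish by proving that $\cl U_1\subset U$.

Let $x\in\cl U_1$, and put $s_1=e$. If $x\in\cl(s_nU_n)$, then the $\beta$-neighborhood $x\cl U_{n+1}$ of $x$ contains a point $s_{n+1}\in s_nU_n$, and then $x\in\cl(s_{n+1}U_{n+1})$. This defines $s_n$ for all $n\in\IN$. The sets $C_n=s_nU_{n-1}$ decrease, because $C_{n+1}\subset s_nU_n^2\subset C_n$. Moreover, $x\in\cl C_n$ for all $n$. So the sets $O\cap C_n$, where $O$ is a $\beta$-neighborhood of $x$, generate a filter $\F$.

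The sets $V\cap U_n$, where $V$ is a $\beta$-neighborhood of $e$, form a base at $e$ of an admissible topology $\tau\supset\beta$. The filter $\F$ contains a translate of each $V$ and of each $U_n$, so it is $\tau$-Cauchy. By Lemma~\ref{l:adm}, it has a $\tau$-limit. This limit is $x$, since $\F$ converges to $x$ in $\beta$. Therefore the $\tau$-neighborhood $xU_0$ meets $C_1=U_0$, and $x\in U_0^2\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:solv}] The implications $(1)\Ra(2)\Ra(3)$ follow from (F4), since compact subsets of Hausdorff spaces are closed and local compactness passes to closed subgroups and quotients.
\smallskip

$(3)\Ra(1)$. We use induction on the length $m$ of a chain $X_0\subset\dots\subset X_m$ witnessing MAP-solvability. The case $m=0$ is trivial. For $m>0$ put $A=X_1$. The group $X/A$ satisfies (3) with a shorter chain, so it is compact.

Since $A$ is Abelian, for each $a\in A$ the continuous map $x\mapsto xax^{-1}$ factors through $X/A$. So the conjugacy class of $a$ in $X$ is compact. If $D\subset A$ is countable, then the conjugacy classes of its points generate a $\sigma$-compact normal subgroup of $X$ contained in $A$. By Lemma~\ref{l:compact}, the closure of this subgroup is compact. Thus every countable subset of $A$ is precompact, and hence $A$ is precompact. As $A$ is closed in the complete group $X$, it is compact. By (F3), $X$ is compact.
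\end{proof}

\end{document}
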